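\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ttE}{\mathtt{E}}
\newcommand{\ttA}{\mathtt{A}}
\newcommand{\tte}{\mathtt{e}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pa}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
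\newcommand{\Ga}{\Gamma}
\newcommand{\Th}{\Theta}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Gauged maximal supergravity and spatial gradients\\[2mm] from a modified $E_{10}$ model}

\vskip 1cm
{\bf ABSTRACT}\\[3ex]
\begin{minipage}{13.5cm}
\small
The geodesic $E_{10}/K(E_{10})$ model contains the embedding tensor of three-dimensional maximal supergravity, but it gives the wrong scalar potential and the wrong gradient and vector terms. We remove these mismatches without adding fields. The Cartan-Killing form in the Hamiltonian is replaced by a quadratic form which is built, at all levels, from the $\bf 32$ and $\bf 320$ of $K(E_{10})$. The new model is invariant under a parabolic subgroup of $E_{10}$. For every gauging, its constrained trajectories in a sector of levels $\ell\le 2$ are exactly the homogeneous solutions of supergravity with flat spatial slices. The indefinite potential arises from inner products of roots that are congruent modulo two. In its affine sector the same Hamiltonian describes the ungauged non-linear theory with one inhomogeneous direction, to any order in gradients. In eleven dimensions the construction supplies the missing curvature term.
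\end{minipage}
\end{center}

\vskip 5mm

\tableofcontents

\section{Introduction}

According to the conjecture of Damour, Henneaux and Nicolai \cite{DHN}, the bosonic dynamics of maximal supergravity is encoded in a null geodesic on $E_{10}/K(E_{10})$. The lowest levels of $E_{10}$ account for the fields and some of their first gradients at one point of space, and the higher levels are expected to supply all further gradients. In eleven dimensions the agreement ends at level three. There the coset model lacks one term of the spatial curvature \cite{DN}, the term that makes the gravitational potential indefinite (see also the review \cite{HPS}).

Bergshoeff, Hohm, Kleinschmidt, Nicolai, Nutma and Palmkvist \cite{B} confronted the model with gauged maximal supergravity in three dimensions \cite{NS}. They showed that the embedding tensor $\Th$ appears, in the correct representation ${\bf 1}\oplus{\bf 3875}$ of $E_8$, as a conserved momentum at level two. They also found three discrepancies. The gradient energy of the scalars has the wrong coefficient and is accompanied by the square of the $SO(16)$ connection. The vector equations contain the positive scalar metric $G$ where supergravity has $\frac12(G+\eta)$, with $\eta$ the Cartan-Killing form of $E_8$. Finally, the coset potential is positive, whereas that of supergravity is indefinite. They asked whether some modification of the model could repair this.

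To our knowledge the question has remained open. The constraints of the model were studied further in \cite{DKNc}, and its canonical structure and supersymmetry in \cite{KNC}, with the Hamiltonian left unchanged. Exceptional field theory based on $E_{11}$ does reproduce supergravity, but it uses internal coordinates and additional constrained fields \cite{BKS}. For higher gradients, a correspondence was established in \cite{KNg} for polarized Gowdy metrics, whose wave equation is linear. An algebraic origin of the gradient representations was given in \cite{CP}. The extension of the non-linear dictionary beyond first gradients is listed as an unsolved problem in \cite{KNw}.

In this paper we keep the fields and the Poisson brackets of the $E_{10}$ model and change only the quadratic form in its Hamiltonian. The main results are the following.
\begin{itemize}
\item {\em All three discrepancies disappear, for every gauging.} In the sector compared with supergravity in \cite{B}, the constrained trajectories are precisely the homogeneous solutions, with flat slices, of the full three-dimensional field equations. No term is dropped on either side. The coefficients of the potential, including its normalization relative to the Chern-Simons term, are computed from $E_{10}$ data.
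\item {\em The affine tower describes spatial gradients to all orders.} A second Hamiltonian flow on the same phase space generates the dependence on one spatial coordinate and produces exact inhomogeneous solutions of the ungauged theory. Every solution of this symmetry class is matched, with all its derivatives up to order $M+1$ at a given point, by a trajectory involving levels $\ell\le 2M+1$.
\item {\em The symmetry has to be reduced.} The new Hamiltonian is invariant under the parabolic subgroup generated by the levels $\ell\ge0$. No $E_{10}$ invariant quadratic Hamiltonian has the required form even at level one.
\end{itemize}

Two earlier ideas are essential for us. The first concerns the finite-dimensional spinor representations of $K(E_{10})$ \cite{DKNf,dBHP}, in the form found in \cite{DH,KNs}. Kleinschmidt, Nicolai and Chidambaram \cite{KNC} used them to write the truncated supersymmetry constraint of eleven-dimensional supergravity as a sum over roots, and related this sum to the bosonic constraints. On real roots, the map $S$ defined below has the structure of their expression. What we add is a definition that covers every root space, and the use of the resulting form as the Hamiltonian. The second idea is the two-time Hamiltonian formalism of Korotkin and Nicolai \cite{KoN}, which Korotkin and Samtleben \cite{KoS} extended to coset models and to poles of higher order. The commuting flows of section~\ref{gradients} are of their type. The new points are that the time flow is a sector of the Hamiltonian that also yields the gaugings, and that all finite jets are reached.

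Section 2 defines the model and evaluates its Hamiltonian. Section 3 brings the supergravity equations into a suitable form, and section 4 establishes the correspondence. Its limits are discussed in section 5. Appendix A collects some facts about real roots, and appendix B treats eleven dimensions. We consider bosonic fields only, and all statements about solutions are local.

\section{A modified $E_{10}$ coset model}

We first recall the level decomposition and put the coset model in canonical form. We then define the new Hamiltonian and compute it on the representations needed later.

\subsection{Level decomposition and phase space}\label{phase}

We work with split real forms and use the conventions of \cite{B}. The nodes $1,\dots,9$ of the Dynkin diagram form a chain, and node $10$ is attached to node $7$. The transpose $x^T$ is minus the image of $x$ under the Chevalley involution. With the invariant form $\la\,|\,\ra$ we set
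\begin{equation}
k_x=x-x^T,\qquad s_x=x+x^T,\qquad |x|^2=\la x|x^T\ra .
\end{equation}
The $k_x$ span the compact subalgebra $\fk$, and the $s_x$ span the coset $\fp$. We identify the Cartan subalgebra $\fh$ with its dual and write its Lorentzian product with a dot. A root vector with $|x|=1$ is called a unit root vector. On $\fe_8=\so(16)\oplus\fp_8$ the invariant form is called $\eta$, and $G(v,w)=\eta(v,w^T)$ is positive definite. The component of $v\in\fe_8$ in $\fp_8={\bf 128}$ is written $v_\fp$.

The root lattice is $Q=Q_8\oplus\mathbb{Z}\de_1\oplus\mathbb{Z}\de_2$. Here $Q_8$ is the $E_8$ lattice, $\de_2$ is the null root of the affine subalgebra with nodes $2,\dots,10$, and $\de_1=\de_2+\al_1$. Both are null and orthogonal to $Q_8$, and $\de_1\cdot\de_2=-1$. Put
\begin{equation}
\tau=\de_1+\de_2,\qquad \tau^2=-2,\qquad \Lambda=-\tau .
\end{equation}
The level of a root $\al$ is $\ell=\al\cdot\Lambda$, the coefficient of $\al_2$. We have $\fg_0=\mathfrak{gl}(2)\oplus\fe_8$, with compact part $\fk_0=\so(2)\oplus\so(16)$, and
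\begin{equation}
\fg_1=({\bf 2},{\bf 248}),\qquad \fg_2=({\bf 1},{\bf 1})\oplus({\bf 1},{\bf 3875})\oplus({\bf 3},{\bf 248}).
\end{equation}
We denote the generators of these four representations by $E^a(v)$, $E$, $E(v,w)$ and $E^{ab}(v)$. They are linear in $v,w\in\fe_8$, and the weight of $E^a(v)$ is $\de_a$ plus that of $v$. From section 2.2 of \cite{B} we take
\begin{gather}
[E^a(v),E^b(w)]=\ep^{ab}\big(\tfrac12\eta(v,w)E+E(v,w)\big)-E^{ab}([v,w]),\label{comm}\\
|E^a(v)|^2=|v|^2,\qquad |E|^2=1,\qquad |E^{12}(v)|^2=\tfrac12|v|^2,\label{norms}
\end{gather}
with $\ep^{12}=1$. As a map on ${\rm Sym}^2\fe_8$, $E(v,w)$ annihilates ${\bf 1}\oplus{\bf 27000}$ and multiplies squared norms on the $\bf 3875$ by $14$.

The coset representative is $\cV=\cV_+\cV_0$. The factor $\cV_0$ consists of the zweibein $e_m{}^a$, with metric $g_{mn}$, and of $\cE\in E_8$. The factor $\cV_+$ is generated by $\fn=\bigoplus_{\ell\ge1}\fg_\ell$. The momentum conjugate to $\cV_+^{-1}\pa_t\cV_+$ is a linear function $\pi$ on $\fn$. We always assume that $\pi$ vanishes above some level $L$, which is arbitrary, so that only a finite-dimensional quotient group is involved. As on any cotangent bundle of a group,
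\begin{equation}\label{PB}
\{\pi(x),\pi(y)\}=-\pi([x,y]),
\end{equation}
and $\pi$ commutes with the level zero variables. Our Hamiltonians do not depend on $\cV_+$, and by a trajectory we mean the motion of $\pi$ and the level zero variables. By (\ref{PB}), the vanishing of $\pi$ on any ideal of $\fn$ is preserved in time, and the motion is then governed by the restricted Hamiltonian. Truncations of this kind are therefore exact.

We collect all momenta in an element $\Pi\in\fp$, by writing the canonical one-form as $\frac12\la\Pi|\cV^{-1}d\cV\ra$. Thus
\begin{equation}\label{Pi}
\Pi=\Pi_0+\sum_{\ell\ge1}s_{y_\ell},\qquad \la y_\ell^T|\cV_0^{-1}x\cV_0\ra=2\pi(x)\qquad(x,\,y_\ell\in\fg_\ell),
\end{equation}
with $\Pi_0$ at level zero. The Lagrangian $\frac1{4n}\la\mathcal P|\mathcal P\ra$ of \cite{B}, where $\mathcal P$ is the coset part of $\cV^{-1}\pa_t\cV$ and $n$ is the lapse, gives $\Pi=\mathcal P/n$ and
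\begin{equation}\label{Hgeo}
H_{\rm geo}=\frac n4\la\Pi|\Pi\ra=\frac n4\la\Pi_0|\Pi_0\ra+\frac n2\sum_{\ell\ge1}|y_\ell|^2 .
\end{equation}

\subsection{The spinor representations of $K(E_{10})$}

Let $\bS=\R^{32}$. Products of real $SO(10)$ gamma matrices give an orthogonal matrix $\Ga(\al)$ on $\bS$ for each $\al\in Q$. It depends only on $\al$ modulo $2Q$, and \cite{KNs}
\begin{equation}\label{Gamma}
\Ga(\al)\Ga(\be)=(-1)^{\al\cdot\be}\,\Ga(\be)\Ga(\al)=\pm\Ga(\al+\be),\qquad \Ga(\al)^2=(-1)^{\al^2/2}.
\end{equation}
Since $Q$ is unimodular, $\Ga(\al)$ anticommutes with some $\Ga(\be)$, and so is traceless, unless $\al\in2Q$. The Dirac representation on $\bS$ and the vector-spinor representation on $\fh\otimes\bS$ are given on the generators $k_i=e_i-e_i^T$ of $\fk$ by \cite{DH,KNs}
\begin{equation}\label{reps}
r_{1/2}(k_i)=\tfrac12\Ga(\al_i),\qquad r_{3/2}(k_i)=\big(\tfrac12-\al_i\al_i\big)\otimes\Ga(\al_i).
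\end{equation}
Here $\al\be$ denotes the map $h\mapsto(\be\cdot h)\al$ of $\fh$. We abbreviate $\Ga_x=2r_{1/2}(k_x)$. For a unit root vector $x$ of any real root $\al$ one has (see \cite{KNs} and appendix A)
\begin{equation}\label{real}
\Ga_x=\pm\Ga(\al),\qquad r_{3/2}(k_x)=\big(\tfrac12-\al\al\big)\otimes\Ga_x .
\end{equation}

The algebra $\fk$ acts on ${\rm Hom}(\bS,\fh\otimes\bS)=\fh\otimes\End\bS$ by $k\cdot\Phi=r_{3/2}(k)\Phi-\Phi\, r_{1/2}(k)$. By (\ref{reps}) this action preserves the indefinite form
\begin{equation}\label{form}
(h\otimes A,\,h'\otimes B)=\tfrac1{32}\,(h\cdot h')\tr A^TB .
\end{equation}

\subsection{The Hamiltonian}

We define a linear map $S:\fp\to\fh\otimes\End\bS$. At level zero we put
\begin{equation}\label{S0}
S(h)=h\otimes1,\qquad S(s_x)=\al\otimes\Ga_x,
\end{equation}
for $h\in\fh$ and for root vectors $x$ of the roots $\al$ of $\fg_0$. This is a $\fk_0$ equivariant isometry, as we check in appendix A. The coset generators at the other levels can be reached from $\Lambda$, since $[k_x,\Lambda]=-\ell\,s_x$ for $x\in\fg_\ell$. We copy this relation and set
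\begin{equation}\label{S}
S(s_x)=-\frac{c_\ell}{\ell}\;k_x\cdot(\Lambda\otimes1),\qquad x\in\fg_\ell,\quad\ell\ge1 .
\end{equation}
The Hamiltonian of the modified model is
\begin{equation}\label{H}
\boxed{\;H=\frac n4\,\big(S(\Pi),S(\Pi)\big)\;}
\end{equation}
and variation of $n$ imposes $H=0$. For the weights we choose
\begin{equation}\label{weights}
c_\ell=\binom{\ell-1}{\lfloor \ell/2\rfloor}=1,1,2,3,6,\dots,\qquad\text{so that}\qquad
1+2\sum_{\ell\ge1}c_\ell\, u^\ell=\sqrt{\frac{1+2u}{1-2u}}\,.
\end{equation}
Only $c_1=c_2=1$ enters the comparison with gauged supergravity. The higher weights matter in section~\ref{gradients}.

We will use three properties of $S$. First, for a root vector $x$ of a real root $\al$, equation (\ref{real}) gives $k_x\cdot(h\otimes1)=-(\al\cdot h)\,\al\otimes\Ga_x$. Hence
\begin{equation}\label{Sreal}
S(s_x)=c_\ell\;\al\otimes\Ga_x .
\end{equation}
The values $c_1=c_2=1$ thus say that $H$ agrees with $H_{\rm geo}$ along each single real root of level one or two.

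Second, the same formula shows that $\Lambda\otimes1$ is $\fk_0$ invariant, so $S$ is $\fk_0$ equivariant at every level. Consequently $H$ has local $SO(2)\times SO(16)$ invariance. Being a function of $\Pi$ alone, it is also invariant under the rigid left action of the levels $\ell\ge0$.

Third, $\fk$ is graded by $Q/2Q$, and the representations (\ref{reps}) respect this grading. For $x$ in the root space of any root $\al$, real or imaginary, $S(s_x)$ therefore lies in $\fh\otimes\Ga(\al)$. It follows that {\em two root spaces can be coupled in $H$ only if their roots are congruent modulo $2Q$}. Such couplings are absent from (\ref{Hgeo}), and they will account for the missing terms.

For comparison with (\ref{Hgeo}) we write
\begin{equation}
q(y)=\tfrac12\big(S(s_y),S(s_y)\big),\qquad y\in\fg_\ell,
\end{equation}
for the quadratic form that replaces $|y|^2$.

\subsection{Level one and the affine tower}

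In the loop realization of the affine subalgebra, its part at level $\ell\geq1$ consists of the elements $vu^\ell$ with $v\in\fe_8$. Here $vu=E^2(v)$ and $(vu^\ell)^T=v^Tu^{-\ell}$. We claim that, with $\chi=\pm\Ga(\de_2)$ for a suitable sign,
\begin{equation}\label{Saff}
S(s_{vu^\ell})=c_\ell\,\big(S(s_v)+\ell\,\de_2\otimes\Ga_v\big)\chi^\ell .
\end{equation}

By (\ref{Gamma}), $\chi$ is a symmetric involution that commutes with $r_{1/2}(\so(16))$. The map $k_{vu^\ell}\mapsto\frac12\Ga_v\chi^\ell$ is a representation of the compact part of the affine algebra, because on the two eigenspaces of $\chi$ it is evaluation at $u=\pm1$. It agrees with $r_{1/2}$ on $k_3,\dots,k_{10}$, and also on $k_2$ for one of the two signs of $\chi$. Hence $\Ga_{vu^\ell}=\Ga_v\chi^\ell$. If $v$ is a root vector of $\fe_8$ with root $\gamma$, then $\gamma+\ell\de_2$ is real, and (\ref{Saff}) follows from (\ref{Sreal}). Both sides of (\ref{Saff}) are $\so(16)$ equivariant in $v$, and the root vectors generate $\fe_8$ as an $\so(16)$ module. This proves the claim.

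The second term of (\ref{Saff}) is null and orthogonal to the first. At level one we therefore get $q(E^2(v))=\frac12|v+v^T|^2$. By $SO(2)$ invariance the same holds for $E^1(v)$. The two do not mix, since $\de_1-\de_2\notin Q_8+2Q$. Thus
\begin{equation}\label{q1}
q\big(E^a(v_a)\big)=2\sum_a|(v_a)_\fp|^2=\sum_a(G+\eta)(v_a,v_a).
\end{equation}
This is the combination $G+\eta$ that was missing in \cite{B}.

\subsection{Level two}\label{leveltwo}

Under $\so(16)$ we have ${\bf 3875}={\bf 135}\oplus{\bf 1820}\oplus{\bf 1920}$. On each of these, and on the singlet $E$, the invariant form $q(y)$ is a multiple of $|y|^2$. We now determine the four eigenvalues.

The weights of the $\bf 3875$ are zero, the roots of $\fe_8$, and the $2160$ vectors $\lambda\in Q_8$ with $\lambda^2=4$. The last have multiplicity one and give real roots $\tau+\lambda$ of $E_{10}$. If two of them, $\lambda\neq\pm\lambda'$, are congruent modulo $2Q_8$, then $(\lambda\pm\lambda')^2\ge8$, so they are orthogonal. A class therefore contains at most $16$ of them. Zero and the roots occupy $121$ of the $256$ classes, and these contain no such $\lambda$. As $2160=135\cdot16$, each of the other $135$ classes contains exactly one orthogonal frame $\pm\lambda_1,\dots,\pm\lambda_8$.

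Fix such a class. Choose unit root vectors $x_i^\pm$ for $\tau\pm\lambda_i$, with signs such that all sixteen matrices $\Ga_{x_i^\pm}$ are equal. For $y=\sum b_i^\pm x_i^\pm$, equation (\ref{Sreal}) gives
\begin{equation}\label{Gram}
q(y)=\frac12\Big(\sum_{i,\pm} b_i^\pm(\tau\pm\lambda_i)\Big)^2
=-\Big(\sum_i(b_i^++b_i^-)\Big)^2+2\sum_i(b_i^+-b_i^-)^2 .
\end{equation}
The eigenvalues of this form are $-16$, $0$ and $4$, with multiplicities $1$, $7$ and $8$. Different classes do not mix, so these are eigenvalues of $q$ on the $\bf 3875$, and each belongs to one of its three components. Summing over the classes, the multiplicities of $0$ and $4$ are at least $945$ and $1080$. Hence $-16$ belongs to the $\bf 135$.

The rest follows from one commutator. Let $v$ be a unit root vector of $\fe_8$ with root $\gamma$. Then $x=E^1(v)$ and $x'=E^2(v^T)$ are unit root vectors for $\al=\de_1+\gamma$ and $\be=\de_2-\gamma$, with $\al\cdot\be=-3$ and $\al+\be=\tau$. By (\ref{comm}),
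\begin{equation}\label{ydec}
y=[x,x']=\tfrac12E+E(v,v^T)-E^{12}(\gamma).
\end{equation}
Since $\al-\be$ is not a root, we have $k_y=[k_x,k_{x'}]$ and $|y|^2=-\al\cdot\be=3$. The matrices $\Ga_x$ and $\Ga_{x'}$ anticommute. With $A=\Ga_x\Ga_{x'}=\pm\Ga(\tau)$, equation (\ref{real}) yields
\begin{equation}
r_{1/2}(k_y)=\tfrac12A,\qquad r_{3/2}(k_y)=\big(\tfrac12-\al\al-\be\be-3\al\be-3\be\al\big)\otimes A .
\end{equation}
Using $\al\cdot\Lambda=\be\cdot\Lambda=1$ we find $k_y\cdot(\Lambda\otimes1)=-4\tau\otimes A$, that is,
\begin{equation}
S(s_y)=2\tau\otimes A .
\end{equation}
This element is $\fk_0$ invariant, because $\tau$ is orthogonal to all roots at level zero. The three terms in (\ref{ydec}) lie in $\so(16)$ modules without common constituents, and only the first module contains a singlet. Equivariance therefore implies
\begin{equation}\label{Ssing}
S(s_E)=4\tau\otimes A,\qquad S(s_{E(v,v^T)})=0 .
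\end{equation}
The first equation gives $q(E)=8\tau^2=-16$. In the second, $E(v,v^T)$ is not zero, since by (\ref{norms}) its squared norm is $3-\frac14-1=\frac74$. It equals $\frac14\big(E(s_v,s_v)-E(k_v,k_v)\big)$, so it has no component in the spinorial representation $\bf 1920$. The eigenvalue $0$ thus belongs to the $\bf 1820$, and $4$ to the $\bf 1920$. Table~\ref{table} summarizes the outcome.

\begin{table}[h]
\centering
\begin{tabular}{|c||c|c||c|c|c|c|}
\hline
Level & \multicolumn{2}{c||}{$1$} & \multicolumn{4}{c|}{$2$}\\ \hline
$SO(16)$ representation & $\bf 120$ & $\bf 128$ & $\bf 1$ & $\bf 135$ & $\bf 1820$ & $\bf 1920$\\ \hline
$q(y)/|y|^2$ & $0$ & $2$ & $-16$ & $-16$ & $0$ & $4$\\ \hline
\end{tabular}
\caption{The new quadratic form on $({\bf 2},{\bf 248})$ and $({\bf 1},{\bf 1}\oplus{\bf 3875})$. In the geodesic model all entries are equal to one.}\label{table}
\end{table}

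There are no cross terms among level zero and the representations in the table. The only one allowed by $\fk_0$ invariance would couple $\Lambda$ to $E$, and it vanishes because $\tau\notin2Q$.

\section{Gauged supergravity in three dimensions}

In this section we state the field equations and specialize them to the two classes of solutions that will be compared with the coset model.

\subsection{Lagrangian and field equations}

The fields are the metric $\mathtt g_{\mu\nu}$, with volume density $\tte$, the scalars $\ttE\in E_8$ and the vectors $\ttA_\mu\in\fe_8$. We absorb the coupling constant into the embedding tensor. We regard the latter as an $\eta$-symmetric map $\Th=\tilde\Th+\theta\,{\bf 1}$ of $\fe_8$, with $\tilde\Th$ in the $\bf 3875$. Define
\begin{equation}
J_\mu=\ttE^{-1}(\pa_\mu+\Th\ttA_\mu)\ttE,\qquad p_\mu=(J_\mu)_\fp,\qquad T={\rm Ad}_\ttE^{-1}\,\Th\,{\rm Ad}_\ttE .
\end{equation}
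In the normalization of \cite{B}, with $\ep^{t12}=1$, the Lagrangian of \cite{NS} is
\begin{equation}\label{L}
\cL=\tte\Big(\tfrac14R-\tfrac14\eta(p_\mu,p^\mu)-V\Big)
-\tfrac14\ep^{\mu\nu\rho}\,\eta\big(\Th\ttA_\mu,\,\pa_\nu\ttA_\rho+\tfrac13[\Th\ttA_\nu,\ttA_\rho]\big).
\end{equation}
The potential, given in section 3.1 of \cite{B}, does not involve the $\bf 1820$ and can be written as
\begin{equation}\label{Vcov}
V=\tfrac1{32}\Big(\tfrac1{14}G^{\mathcal{AC}}G^{\mathcal{BD}}+G^{\mathcal{AC}}\eta^{\mathcal{BD}}-\tfrac3{14}\eta^{\mathcal{AC}}\eta^{\mathcal{BD}}\Big)\tilde T_{\mathcal{AB}}\tilde T_{\mathcal{CD}}-2\theta^2 ,
\end{equation}
where $\tilde T$ is the part of $T$ in the $\bf 3875$. We have $\eta=-G$ on the $\bf 120$ and $\eta=G$ on the $\bf 128$. The $\bf 135$ occurs only in ${\bf 120}\otimes{\bf 120}$, and the $\bf 1920$ only in ${\bf 120}\otimes{\bf 128}$. With norms taken with respect to $G$, this gives
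\begin{equation}\label{V}
V=\tfrac1{448}\big(-16\,|T_{\bf 135}|^2+4\,|T_{\bf 1920}|^2\big)-2\theta^2 .
\end{equation}

Let $\fs=\{v\in\fe_8:[\ad v,\Th]=0\}$ be the stabilizer of $\Th$. The quadratic constraint states that the gauge algebra $\im\Th$ lies in $\fs$. It is then an ideal of $\fs$, and one has the identity
\begin{equation}\label{DT}
\pa_\mu T+[\ad J_\mu,T]=0 .
\end{equation}
The vector and Einstein equations are
\begin{gather}
\ep^{\mu\nu\rho}\big(\pa_\nu J_\rho-\pa_\rho J_\nu+[J_\nu,J_\rho]\big)=-2\,\tte\,Tp^\mu,\label{dual}\\
R_{\mu\nu}=\eta(p_\mu,p_\nu)+4\,\mathtt g_{\mu\nu}V.\label{Einstein}
\end{gather}
The scalar equation follows from the variation $\de\ttE=\ttE\varphi$, under which $\de J_\mu=\pa_\mu\varphi+[J_\mu,\varphi]$ and $\de T=[T,\ad\varphi]$. All field equations involve only the metric, $J_\mu$ and $T$.

\subsection{Homogeneous solutions}\label{homog}

We call a solution {\em homogeneous} if its metric has the form
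\begin{equation}\label{metric}
ds^2=-n^2\det g\;dt^2+g_{mn}dx^mdx^n
\end{equation}
and if $n$, $g_{mn}$, $J_\mu$ and $T$ depend only on $t$ in some $SO(16)$ gauge. The fields $\ttE$ and $\ttA_\mu$ themselves may depend on $x^m$.

Given such a solution, choose the gauge $\Th\ttA_t=0$ and let $\cE(t)$ be the value of $\ttE$ at $x^m=0$. Then
\begin{equation}\label{ansatz}
J_t=\cE^{-1}\pa_t\cE,\qquad J_m=\cE^{-1}X_m\cE,\qquad T={\rm Ad}_\cE^{-1}\,\Th\,{\rm Ad}_\cE ,
\end{equation}
where the second equation defines $X_m(t)\in\fe_8$. We introduce
\begin{gather}
j=n^{-1}\cE p_t\cE^{-1},\qquad Y^m=n\det g\;g^{mn}\,\cE p_n\cE^{-1},\\
U=n\det g\,\big(\tfrac14g^{mn}\eta(p_m,p_n)+V\big).\label{U}
\end{gather}
Let $\cL_0$ be the level zero part of the geodesic Lagrangian. It is also the reduction of the Einstein-Hilbert term and of the $p_t$ term in (\ref{L}) \cite{B}.

The Chern-Simons term contains neither the metric nor the scalars, and the term $\pa_m\varphi$ in $\de J_m$ contributes $\pa_m(\tte p^m)=0$. The scalar equation and the $tt$ and $mn$ components of the Einstein equation are therefore equivalent to the Euler-Lagrange equations of
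\begin{equation}\label{Lred}
\cL_0-U
\end{equation}
for $\cE$, $g_{mn}$ and $n$, with $X_m$ and $\Th$ held fixed. The spatial components of (\ref{dual}) become
\begin{equation}\label{Xdot}
\pa_tX_1=-\Th Y^2,\qquad \pa_tX_2=\Th Y^1 .
\end{equation}
There remain the $tm$ components of (\ref{Einstein}), the time component of (\ref{dual}), the spatial components of (\ref{DT}), and the quadratic constraint. In this order they read
\begin{equation}\label{constr}
\eta(j,X_m)=0,\qquad [X_1,X_2]=\Th j,\qquad X_m\in\fs,\qquad \im\Th\subset\fs .
\end{equation}

Conversely, every solution of (\ref{Lred})--(\ref{constr}) comes from a homogeneous solution. Indeed, $X=X_mdx^m$ is a connection with values in $\fs$, and by (\ref{Xdot}) and (\ref{constr}) its curvature lies in the ideal $\im\Th$. Its image in $\fs/\im\Th$ is flat, hence locally pure gauge. Lifting the gauge transformation, we find a function $W$ with values in the stabilizer group, and a one-form $\ttA$, such that $X=W^{-1}(d+\Th\ttA)W$. The fields $\ttE=W\cE$ and $\ttA$ then have the currents and the $T$-tensor (\ref{ansatz}), and so they solve all field equations.

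\subsection{Solutions with one Killing vector}\label{Gowdy}

Now let $\Th=0$. Consider solutions invariant under a spacelike, hypersurface orthogonal Killing vector $\pa/\pa x^2$ whose length $\rho$ has a timelike gradient. In Weyl's canonical coordinates the metric is
\begin{equation}\label{Weyl}
ds^2=e^{2\sigma}\big(-\rho^2dt^2+(dx^1)^2\big)+\rho^2(dx^2)^2,\qquad \rho=\rho_0e^{\kappa t},\quad\kappa\ne0 .
\end{equation}
This is (\ref{metric}) with $n=1$, except that $\sigma$ and the scalars now depend on $x^1$ as well as on $t$. In the null coordinates $\xi_\pm=\kappa x^1\pm\rho$, the field equations are
\begin{gather}
D_-(\rho\,p_+)+D_+(\rho\,p_-)=0,\label{wave}\\
\pa_\pm\sigma=\pm\rho\,|p_\pm|^2,\qquad \pa_+\pa_-\sigma=-\tfrac12\eta(p_+,p_-),\label{sigma}
\end{gather}
where $D_\pm$ is the $SO(16)$ covariant derivative. All $128$ scalars are retained.

\section{The correspondence}

We first treat the homogeneous solutions of the gauged theory and their constraints, and then the higher gradients. At the end we return to the geodesic model.

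\subsection{Levels $\ell\le2$ and gauged supergravity}\label{gauged}

Let $\pi$ vanish on the ideal $({\bf 3},{\bf 248})\oplus\bigoplus_{\ell\ge3}\fg_\ell$. We call this the gauging sector. It is the truncation used in section 4.3 of \cite{B}. We identify $n$, $g_{mn}$ and $\cE$ on the two sides, and define $X_m$ and $\Th$ by
\begin{equation}\label{dict}
\begin{gathered}
\eta(X_1,v)=4\pi\big(E^2(v)\big),\qquad \eta(X_2,v)=-4\pi\big(E^1(v)\big),\\
\eta(\Th v,w)=8\pi\big(\tfrac12\eta(v,w)E+E(v,w)\big).
\end{gathered}
\end{equation}
This dictionary is a linear bijection from the momenta of the sector to the triples $(X_1,X_2,\Th)$ with $\Th\in{\bf 1}\oplus{\bf 3875}$. Our first main result is the following.

\medskip\noindent
{\em Under (\ref{dict}) and (\ref{ansatz}), the trajectories of $H$ in the gauging sector that satisfy $H=0$ and (\ref{constr}) at one time are exactly the homogeneous solutions of gauged maximal supergravity. This holds for every embedding tensor obeying the quadratic constraint.}
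\medskip

To prove it we evaluate $H$. At level one, $\cV_0^{-1}E^m(v)\cV_0=e_a{}^mE^a(\cE^{-1}v\cE)$. Equations (\ref{Pi}) and (\ref{dict}) then give $y_1=E^a(v_a)$ with
\begin{equation}
v_a^T=-\tfrac12\,e_m{}^a\ep^{mn}J_n .
\end{equation}
From (\ref{q1}) and $g_{mk}\ep^{mn}\ep^{kl}=\det g\;g^{nl}$ we obtain
\begin{equation}\label{H1}
\frac n2\,q(y_1)=\frac n4\det g\;g^{mn}\eta(p_m,p_n).
\end{equation}
At level two, conjugation by the zweibein divides $E$ and $E(v,w)$ by $\det e$. Since $\pi(E)=\theta/4$ and $\pi(E(v,w))=\frac18\eta(\tilde\Th v,w)$, the components of $y_2$ have squared norms
\begin{equation}
|y_{\bf 1}|^2=\frac{\det g}4\,\theta^2,\qquad
|y_{\bf r}|^2=\frac{\det g}{16\cdot14}\,|T_{\bf r}|^2\qquad({\bf r}={\bf 135},{\bf 1820},{\bf 1920}).
\end{equation}
Inserting the eigenvalues from table~\ref{table}, we find
\begin{equation}\label{H2}
\frac n2\,q(y_2)=n\det g\,\Big(-2\theta^2+\frac{-16\,|T_{\bf 135}|^2+4\,|T_{\bf 1920}|^2}{448}\Big)=n\det g\;V .
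\end{equation}
This is the potential (\ref{V}), with all its coefficients. As there are no cross terms,
\begin{equation}\label{HU}
H=\frac n4\la\Pi_0|\Pi_0\ra+U .
\end{equation}

The variables $X_m$ and $\Th$ commute with those at level zero. Hamilton's equations at level zero, together with $H=0$, are therefore the Euler-Lagrange equations of (\ref{Lred}). By (\ref{PB}) and (\ref{comm}), the only non-zero bracket among the remaining variables is
\begin{equation}\label{XX}
\{\eta(X_2,v),\eta(X_1,w)\}=16\,\pi\big([E^1(v),E^2(w)]\big)=2\,\eta(\Th v,w).
\end{equation}
Hence $\Th$ is constant. Under a variation of $X_m$ we have $\de U=\frac12\eta(Y^m,\de X_m)$, so (\ref{XX}) gives precisely (\ref{Xdot}). In view of section~\ref{homog}, it only remains to show that the constraints propagate, which we do in the next subsection.

The agreement in (\ref{H2}) does not result from a choice of normalization. The scale of $X_m$ in (\ref{dict}) is fixed by (\ref{H1}), and that of $\Th$ is then fixed by the duality equation (\ref{Xdot}). Nothing is left to adjust in the four coefficients of the potential.

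The two readings of level one that were considered in \cite{B} are both contained in $X_m$. By (\ref{Xdot}) we can write $X_m=\Xi_m+\Th A_m(t)$ with constant $\Xi_m\in\fs$. If $\Xi_m=0$, level one is the gauge field. If $\Th=0$, it is the gradient of $\ttE=\exp(x^m\Xi_m)\,\cE(t)$. In general $\Xi_m$, the integration constant that was set to zero in \cite{B}, is a Scherk-Schwarz twist \cite{SS} by a symmetry of the gauged theory.

\subsection{The constraints}

The last condition in (\ref{constr}) is preserved because $\Th$ is constant. The third is preserved because $\pa_tX_m\in\im\Th\subset\fs$. For the other two, vary (\ref{Lred}) by $\de\cE=\epsilon(t)\,v\,\cE$ with $v\in\fs$. Then $\de T=0$, and
\begin{equation}
\de\cL_0=\tfrac12\,\pa_t\epsilon\;\eta(j,v),\qquad \de U=-\tfrac12\,\epsilon\;\eta([X_m,Y^m],v).
\end{equation}
On a trajectory we thus have
\begin{equation}\label{Noether}
\eta\big(\pa_tj-[X_m,Y^m],\,v\big)=0\qquad\text{for all }v\in\fs .
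\end{equation}
Taking $v\in\im\Th$, and using $X_m\in\fs$ and (\ref{Xdot}), we get
\begin{equation}
\Th\,\pa_tj=[X_m,\Th Y^m]=\pa_t[X_1,X_2].
\end{equation}
So the Gauss constraint $C=[X_1,X_2]-\Th j$ is constant in time. Taking $v=X_m$ gives
\begin{equation}
\pa_t\,\eta(j,X_1)=\eta(C,Y^2),\qquad \pa_t\,\eta(j,X_2)=-\eta(C,Y^1),
\end{equation}
so the diffeomorphism constraint is preserved as well. Finally $H/n$ is conserved. This completes the proof of the result of section~\ref{gauged}.

\subsection{Higher levels as spatial gradients}\label{gradients}

The root spaces of $\fn$ outside the affine subalgebra are those whose root contains $\al_1$. They form an ideal, and we now let $\pi$ vanish on it. The sign change of all roots containing $\al_1$ an odd number of times is a symmetry of $H$, by the congruence rule of section 2.3. It fixes $\pi$ and reverses $g_{12}$. We may therefore also set $g_{12}$ and its momentum to zero. We call this the affine sector, and write $g_{mn}={\rm diag}(e^{2\sigma},\rho^2)$ and $n=1$. It will turn out that $\kappa=\pa_t\ln\rho$ is conserved. Our second main result has two parts.

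\medskip\noindent
{\em (i) Every trajectory of the affine sector with $H=0$ and $\kappa\ne0$ is extended, by a second Hamiltonian flow at the same cut-off $L$, to a family labelled by $x^1$. The level zero fields of the family solve (\ref{wave}) and (\ref{sigma}). For each value of $x^1$, the member of the family is again a trajectory of $H$, after a linear canonical transformation of the momenta.}

\smallskip\noindent
{\em (ii) For any smooth solution of (\ref{wave}) and (\ref{sigma}), any point and any $M\ge0$, there is such a trajectory with $L=2M+1$ whose extension has the same metric and scalars at that point, together with all derivatives up to order $M+1$.}

\subsubsection{The Hamiltonian of the affine sector}

Let $z_0\in\fp_8$ be the $\fe_8$ part of $\Pi_0$. For $\ell\ge1$ define $z_\ell\in\fe_8$ by $\eta(z_\ell,v)=2\pi\big((\cE v\cE^{-1})u^\ell\big)$. Then $y_\ell=\rho^\ell z_\ell^Tu^\ell$. For a power series $\phi=\sum\phi_\ell u^\ell$ we write
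\begin{equation}
z[\phi]=\sum_{\ell=0}^L\phi_\ell\,z_\ell .
\end{equation}
The $\frac12z_\ell$ are the left-invariant momenta on the group with Lie algebra $\fe_8\otimes\R[u]/(u^{L+1})$, to which $\cV_+\cE$ belongs. The function $\eta(z[\phi],v)$ generates right translation by $2v\phi$, and
\begin{equation}\label{zz}
\{\eta(z[\phi],v),\eta(z[\psi],w)\}=-2\,\eta(z[\phi\psi],[v,w]).
\end{equation}
For $SO(16)$ invariant functions we may use this bracket and impose $z_0\in\fp_8$ afterwards.

We insert (\ref{Saff}) into $H$. The terms along $\de_2$ are orthogonal to each other and to the $E_8$ directions of $\fh$. They are also orthogonal to the gravitational part of $S(\Pi_0)$, since $\tr\Ga_v\chi^\ell=0$. Hence they drop out. Even and odd levels are orthogonal, and within each parity the contributions add before they are squared. By (\ref{weights}) the result is
\begin{equation}\label{Haff}
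H=-2\,\varpi_\sigma\varpi_\rho+\tfrac18\big(|m_+|^2+|m_-|^2\big),\qquad
m_\pm=z\bigg[\sqrt{\frac{1\pm2\rho u}{1\mp2\rho u}}\,\bigg]_\fp ,
\end{equation}
where $\varpi_\sigma$ and $\varpi_\rho$ are conjugate to $\sigma$ and $\ln\rho$. Thus $\kappa=-2\varpi_\sigma$ is constant, and $H=0$ reads
\begin{equation}\label{sigmadot}
\pa_t\sigma=\frac{|m_+|^2+|m_-|^2}{4\kappa}\,.
\end{equation}
Since $\kappa\neq0$, the equation of motion of $\varpi_\rho$ follows from $H=0$ and the other equations.

\subsubsection{The spatial flow}

With $\xi_\pm=\kappa x^1\pm\rho$, we extend the definition of $m_\pm$ away from $x^1=0$ by
\begin{equation}\label{f}
f=\sqrt{\frac{1-2\xi_-u}{1-2\xi_+u}}\,,\qquad \zeta_i=z[f^i]\quad(i\in\mathbb Z),\qquad m_\pm=(\zeta_{\pm1})_\fp .
\end{equation}
The function $f$ is familiar from the linear system of the Geroch group \cite{BM}. As in \cite{KoN,KoS}, we treat $\xi_\pm$ as two times, with Hamiltonians
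\begin{equation}\label{Hpm}
H_\pm=\pm\frac{|m_\pm|^2}{8\kappa\rho}\,.
\end{equation}
At fixed $x^1$ the evolution in $t$ is generated by $\kappa\rho(H_+-H_-)$. At $x^1=0$ this is the second term of (\ref{Haff}). The spatial flow is generated by $\kappa(H_++H_-)$.

We first show that the two flows are compatible. By (\ref{zz}), $\{H_+,H_-\}$ is proportional to $\eta(z_0,[m_+,m_-])$. This vanishes, because $z_0$ lies in $\fp_8$ and the commutator in $\so(16)$. For the explicit dependence on $\xi_\pm$ we use
\begin{equation}\label{df}
\pa_\pm\rho=\pm\tfrac12,\qquad \pa_\pm f^i=\frac{i}{4\rho}\big(f^{i\pm2}-f^i\big),
\end{equation}
which gives
\begin{equation}\label{flat}
\pa_-H_+=\pa_+H_-=\frac{\eta(m_+,m_-)}{16\kappa\rho^2}\,.
\end{equation}
The flows therefore commute, and they have a unique joint local solution through the given trajectory.

From (\ref{zz}), (\ref{Hpm}) and (\ref{df}), the equations of motion are
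\begin{equation}\label{flow}
p_\pm=\pm\frac{m_\pm}{2\kappa\rho},\qquad
D_\pm\zeta_i=\frac i{4\rho}\big(\zeta_{i\pm2}-\zeta_i\big)-[p_\pm,\zeta_{i\pm1}],
\end{equation}
where $p_\pm=(\cE^{-1}\pa_\pm\cE)_\fp$. Since $\zeta_0=z_0\in\fp_8$, the cases $i=\pm1$ contain
\begin{equation}
D_-m_+=D_+m_-=\frac{m_--m_+}{4\rho}\,.
\end{equation}
The first equality is the scalar equation (\ref{wave}). By (\ref{flat}) we can extend $\sigma$ through $\pa_\pm\sigma=2H_\pm/\kappa$, which agrees with (\ref{sigmadot}). This is the first equation in (\ref{sigma}), and (\ref{flat}) is then the second. We have obtained an exact solution of supergravity.

It remains to see that the line $x^1=0$ is not special. Put
\begin{equation}
u'=\frac{u}{1-2\kappa x^1u},\qquad z'_\ell=z[u'^{\,\ell}].
\end{equation}
The substitution $u\mapsto u'$ is a $t$-independent automorphism of $\R[u]/(u^{L+1})$, so the $z'_\ell$ have the same brackets as the $z_\ell$. Moreover $f^2=(1+2\rho u')/(1-2\rho u')$. In terms of the $z'_\ell$, the time evolution at any fixed $x^1$ is therefore again that of (\ref{Haff}), and (\ref{sigmadot}) holds there. This proves (i).

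Since $\pa_1u'=2\kappa u'^2$, the spatial flow takes the form
\begin{equation}\label{tower}
D_1z'_\ell=2\kappa\ell\;z'_{\ell+1}-\kappa\big[p_+,z[u'^{\,\ell}f]\big]-\kappa\big[p_-,z[u'^{\,\ell}f^{-1}]\big].
\end{equation}
For $\ell\geq1$, level $\ell+1$ is thus the gradient of level $\ell$, up to commutator terms. In particular, the component of the $({\bf 3},{\bf 248})$ that survives in this sector is a gradient of level one. The meaning of this representation was left open in \cite{B}.

\subsubsection{Completeness}

We turn to (ii), and place the given point at $x^1=0$. Equation (\ref{wave}) expresses the mixed second derivative of the scalars through first derivatives. Their Taylor polynomial of degree $M+1$ is therefore fixed by their value and by $D_+^ip_+$ and $D_-^ip_-$ for $0\le i\le M$. The derivatives of $\sigma$ up to order $M+1$ then follow from (\ref{sigma}). The values of $\cE$, $\sigma$, $\rho$ and $\kappa$ are free initial data. It thus suffices to show that
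\begin{equation}\label{jets}
D_+^im_+,\quad D_-^im_-\qquad(0\le i\le M)
\end{equation}
can be given arbitrary values in $\fp_8$.

In (\ref{flow}), only the linear term shifts the index by two. Induction on $i$ gives
\begin{equation}\label{triang}
D_\pm^im_\pm=\frac{(2i-1)!!}{(\pm4\rho)^i}\,\big(\zeta_{\pm(2i+1)}\big)_\fp
+\text{a polynomial in }\zeta_{\pm1},\dots,\zeta_{\pm2i}.
\end{equation}
The coset parts of the odd $\zeta_i$ and the compact parts of the even $\zeta_i$ form a closed system under (\ref{flow}). Only these occur in the polynomial.

Now choose all $z_\ell$ in $\fp_8$ at the given point. The even $\zeta_i$ then drop out of (\ref{triang}) there. What remains is a triangular, and hence bijective, map from $\zeta_{\pm1},\zeta_{\pm3},\dots,\zeta_{\pm(2M+1)}\in\fp_8$ to the data (\ref{jets}). The corresponding series $f^{\pm1},f^{\pm3},\dots,f^{\pm(2M+1)}$ span $f^{-2M-1}$ times the polynomials of degree at most $2M+1$ in
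\begin{equation}
f^2-1=4\rho u+O(u^2).
\end{equation}
They therefore form a basis of $\R[u]/(u^{2M+2})$. Hence there are unique $z_0,\dots,z_{2M+1}\in\fp_8$ that produce any prescribed values of (\ref{jets}). This proves (ii).

\subsection{Comparison with the geodesic model}

One may ask whether the same could be achieved while keeping all of $E_{10}$. An invariant quadratic Hamiltonian is given by a $\fk$ invariant symmetric form $B$ on $\fp$. We do not assume that $B$ respects any grading. Let $v$ be a root vector of $\fe_8$, and put $x=E^2(v)$, $x'=E^2(v^T)$ and $y=[x,x']$. The difference of the two roots is not a root, so $[k_x,s_{x'}]=-[k_{x'},s_x]=s_y$. Invariance of $B(\Lambda,s_{x'})$ under $k_x$, and of $B(\Lambda,s_x)$ under $k_{x'}$, gives
\begin{equation}
B(s_x,s_{x'})=B(\Lambda,s_y)=-B(s_x,s_{x'}).
\end{equation}
Hence $B(s_x,s_{x'})=0$. The elements $s_x+s_{x'}$ and $s_x-s_{x'}$ then have the same norm. The first lies in the $({\bf 2},{\bf 128})$ and the second in the $({\bf 2},{\bf 120})$. Supergravity requires a form that is positive on the first representation and zero on the second. No invariant $B$ has this property, however the two are normalized in the dictionary.

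There is nevertheless a class of solutions for which the geodesic model is exact. By (\ref{q1}) and (\ref{Vcov}), the difference $H-H_{\rm geo}$ in the gauging sector equals $\frac18n\det g\;g^{mn}\eta(X_m,X_n)$ plus terms linear in the map $\Th^2$ and in $\theta^2$. Suppose that
\begin{equation}\label{isotropic}
\Th^2=0,\qquad \Th X_m=0,\qquad \eta(X_m,X_n)=0 ,
\end{equation}
so that $\eta$ vanishes on the span of $\im\Th$ and the $X_m$. Then $248\,\theta=\tr\Th=0$, and the difference vanishes for all values of the level zero variables. By (\ref{XX}), its bracket with $X_m$ is linear in the $\Th X_n$ and vanishes too. The conditions (\ref{isotropic}) are preserved by (\ref{Xdot}). Every homogeneous solution satisfying them is therefore also described by a null geodesic of the original model.

At the other extreme, take $X_m=0$ and let the scalars rest at a critical point with $V<0$. The solution is locally $AdS_3$. By (\ref{HU}) it has $\la\Pi_0|\Pi_0\ra>0$. This is incompatible with $H_{\rm geo}=0$, whatever is switched on at higher levels. In the modified model it is an ordinary trajectory.

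\section{Discussion and outlook}

We have shown that the phase space of the $E_{10}$ model, with no further fields, describes the homogeneous solutions of every gauged maximal supergravity (\ref{L}). The mismatches found in \cite{B} are due entirely to the Cartan-Killing form, which does not couple roots that are congruent modulo two. At level one, the pairs $\de_a\pm\gamma$ turn $G$ into $G+\eta$. At level two, the sets of sixteen roots $\tau\pm\lambda_i$ produce the potential of the $\bf 3875$, and its negative part is the square of the timelike vector $\tau$. The singlet involves only the imaginary root $\tau$, and its coefficient follows from the same definition (\ref{S}). The weight $c_2=1$ passes two separate tests, since it also enters the gradient flow through (\ref{weights}).

These results do not prove the conjecture of \cite{DHN}, and they concern a different Hamiltonian. The map $S$ depends on the level decomposition, and the manifest symmetry is only parabolic. A similar reduction of the symmetry is known for the constraints of the geodesic model \cite{DKNc,B}. The form (\ref{H}) has finite rank, so the model is defined in first order form only. The weights with $\ell\ge3$ were chosen to fit the affine sector, and we have no derivation of them from $E_{10}$.

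We have also treated the gauging sector and the affine sector separately. We have not shown that $H$ describes inhomogeneous solutions of the gauged theory, or solutions depending on both spatial coordinates. The next case to examine is the whole of level two, with the embedding tensor and all components of the $({\bf 3},{\bf 248})$ present together. Since $H$ is the square of an expression of the type found in the supersymmetry constraint \cite{KNC}, one may also ask whether it has a supersymmetric completion in the sectors considered here.

\appendix

\section{Real roots and level zero}

For completeness we recall why (\ref{real}) holds. The automorphism $\exp(\frac\pi2\ad k_i)$ commutes with the transpose and acts on roots as the reflection $w_i$ in $\al_i$. On the two representations it is implemented by
\begin{equation}
\exp\big(\tfrac\pi2r_{1/2}(k_i)\big)=\frac{1+\Ga(\al_i)}{\sqrt2},\qquad
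\exp\big(\tfrac\pi2r_{3/2}(k_i)\big)=w_i\otimes\frac{1+\Ga(\al_i)}{\sqrt2}\,.
\end{equation}
The second formula holds because $\frac12-\al_i\al_i$ has eigenvalue $-\frac32$ on $\al_i$ and $\frac12$ on its orthogonal complement. By (\ref{Gamma}), conjugation with the first matrix maps $\Ga(\al)$ to $\pm\Ga(w_i\al)$. Every real root is a Weyl image of a simple root, so (\ref{real}) follows from (\ref{reps}).

Next we check the properties of (\ref{S0}). The positive roots of $\fg_0$ are non-zero and pairwise distinct modulo $2Q$. A unit root vector has $(S(s_x),S(s_x))=2=\la s_x|s_x\ra$. So $S$ is an isometry at level zero.

For equivariance, let $x$ and $y$ be unit root vectors at level zero, with roots $\al$ and $\be$. We have already seen that $k_x\cdot S(h)=-(\al\cdot h)S(s_x)=S([k_x,h])$. Furthermore
\begin{equation}\label{equiv}
k_x\cdot S(s_y)=\tfrac12\,\be\otimes[\Ga_x,\Ga_y]-(\al\cdot\be)\,\al\otimes\Ga_x\Ga_y .
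\end{equation}
As $\fg_0$ is finite-dimensional, there are three cases, up to replacing $y$ by $-y$ or $\pm y^T$. If $\al\cdot\be=0$, both (\ref{equiv}) and $[k_x,s_y]$ vanish. If $y=x$, then (\ref{equiv}) equals $2\al\otimes1$, and $[k_x,s_x]=2\al$. If $\al\cdot\be=-1$, then (\ref{equiv}) equals $(\al+\be)\otimes\Ga_x\Ga_y$, while $[k_x,s_y]=s_{[x,y]}$ and $\Ga_{[x,y]}=\frac12[\Ga_x,\Ga_y]=\Ga_x\Ga_y$. In each case $k_x\cdot S(s_y)=S([k_x,s_y])$.

\section{The curvature term in eleven dimensions}

The definitions (\ref{S0}) and (\ref{S}) also apply when $\Lambda$ is dual to $\al_{10}$, so that $\fg_0=\mathfrak{gl}(10)$. We take unit weights at the levels $\ell\le3$, for which the dictionary of \cite{DHN,DN} is defined. Roots are integer vectors $(a_1,\dots,a_{10})$ with $\sum a_i=3\ell$, and the inner product is $\sum a_ia_i'-\ell\ell'$. Up to permutations, the roots at levels $0\le\ell\le3$ are
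\begin{equation}
(1,-1,0^8);\qquad(1^3,0^7);\qquad(1^6,0^4);\qquad(2,1^7,0^2),\ (1^9,0).
\end{equation}
Modulo two, different levels are distinct, and so are different positive roots at levels $\ell\le2$. The new Hamiltonian therefore agrees with the geodesic one at these levels.

Level three is identified in \cite{DHN,DN} with the traceless anholonomy $\Omega_{ab\,c}$. It decomposes under $SO(10)$ into the totally antisymmetric $\bf 120$ and the $\bf 320$. Its real roots fall into $120$ classes of three, such as
\begin{equation}
(2,0,0,1^7),\qquad(0,2,0,1^7),\qquad(0,0,2,1^7),
\end{equation}
with mutual inner products $-2$. On one class, the argument leading to (\ref{Gram}) gives
\begin{equation}
q=2(b_1^2+b_2^2+b_3^2)-(b_1+b_2+b_3)^2,
\end{equation}
with eigenvalues $2,2,-1$. The eigenvalue $2$ has total multiplicity at least $240$. It therefore belongs to the $\bf 320$, and $-1$ belongs to the $\bf 120$.

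The contraction $\Omega_{ab\,c}\Omega_{ac\,b}$ equals $-\Omega_{ab\,c}\Omega_{ab\,c}$ on the $\bf 120$. By the cyclic identity it equals $\frac12\Omega_{ab\,c}\Omega_{ab\,c}$ on the $\bf 320$. The effect of the modification at level three is thus
\begin{equation}
\Omega_{ab\,c}\Omega_{ab\,c}\ \longrightarrow\ \Omega_{ab\,c}\Omega_{ab\,c}+2\,\Omega_{ab\,c}\Omega_{ac\,b}=-4R^{(10)},
\end{equation}
where $R^{(10)}$ is the spatial scalar curvature for constant traceless $\Omega_{ab\,c}$. The added term is the trace of the contribution to the Ricci tensor that the geodesic model fails to reproduce \cite{DN,B}.

\end{document}
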